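\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sg}{\mathcal S_g}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Hs}{\mathcal H}
\newcommand{\ent}{\mathrm h}
\newcommand{\Ub}{\overline U}
\newcommand{\bU}{\mathbf U}
\newcommand{\bD}{\mathbf D}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[The Distribution of the Embedding Dimension and Type]{The Distribution of the Embedding Dimension and Type of a Numerical Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and Singhal proved laws of large numbers for the embedding dimension and type of a random numerical semigroup of genus $g$. We find the exact exponential rate of every deviation from these laws. We also give asymptotic formulas for the number of semigroups of genus $g$ with embedding dimension $xg$, for all $0<x<1$, and with type $xg$, for all $0<x<1$ except three values at which the behavior changes. As an application, the number of semigroups of genus $g$ with embedding dimension less than a third of the multiplicity has order $g^{-1/2}(27/4)^{g/5}$.
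\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a subset $S\subseteq\N_0$ that contains $0$, is closed under addition, and omits only finitely many nonnegative integers. These integers form the set $\Hs(S)$ of \emph{gaps}. Their number is the \emph{genus} $g(S)$, and the largest is the \emph{Frobenius number} $F(S)$. Write $S^*=S\setminus\{0\}$ and $2S^*=S^*+S^*$. The \emph{multiplicity} is $m(S)=\min S^*$. The minimal generators form the set $\A(S)=S^*\setminus 2S^*$, whose size is the \emph{embedding dimension} $e(S)$. The gaps $y$ with $y+S^*\subseteq S$ form the set $PF(S)$ of \emph{pseudo-Frobenius numbers}, whose size is the \emph{type} $t(S)$.

Let $\Sg$ be the set of numerical semigroups of genus $g$, and let $\P_g$ and $\E_g$ refer to the uniform distribution on it. Put $\varphi=\frac{1+\sqrt5}{2}$ and $\gamma=\frac{5+\sqrt5}{10}$.

\begin{thm}\cite[Theorem 1]{Zhai}\label{zhai}
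The ratio $|\Sg|/\varphi^g$ tends to a positive constant.
\end{thm}

Building on this and on \cite{KY,Zhao}, Kaplan and Singhal found the typical embedding dimension and type.

\begin{thm}\cite[Theorem 4]{KS}\label{ks}
As $g\to\infty$, the ratios $e(S)/g$ and $t(S)/g$ converge in probability to $\frac1{\sqrt5}$ and $1-\gamma$, respectively.
\end{thm}

Their theorem gives no rate of convergence. Bacher \cite{Bacher} and Zhu \cite{Zhu} obtained exponential error terms in Theorem \ref{zhai}, and Zhu showed that $F(S)>(2+\epsilon)m(S)$ is exponentially unlikely. Bras-Amor\'os, Kaplan and Singhal \cite{BKS} found the limit shape of a semigroup in $\Sg$. These results concern semigroups close to the typical ones. At the extremes, there are counts of the semigroups with $t(S)=1$ \cite{Backelin}, with $g-t(S)$ fixed \cite{Singhal,CRS}, and with $g-e(S)$ fixed \cite{KS}. We study the range in between. Let $N_e(g,k)$ and $N_t(g,k)$ count the $S\in\Sg$ with $e(S)=k$ and with $t(S)=k$.

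\begin{question}
How large are $N_e(g,k)$ and $N_t(g,k)$ when $k$ is proportional to $g$?
\end{question}

\subsection{Large Deviations of Invariants in $\Sg$}

Let $\ent(p)=-p\log p-(1-p)\log(1-p)$ and
\[
x_1=\frac{13-3\sqrt{17}}{20}\approx0.032,\quad x_2=\frac{7-\sqrt{17}}{16}\approx0.180,\quad z_0=\frac{\sqrt{17}-1}{4},\quad v_0=\frac{1-z_0}{z_0^2}.
\]
For $0\le x\le1$ define
\[
s_e(x)=\frac{1+x}{2}\,\ent\Big(\frac{2x}{1+x}\Big),\qquad
s_t(x)=\begin{cases}
\frac{1-2x}{3}\log2+\frac{2-x}{6}\,\ent\big(\frac{3x}{2-x}\big)&\text{if }0\le x\le x_1,\\
-\log z_0-x\log v_0&\text{if }x_1\le x\le x_2,\\
(1-x)\,\ent\big(\frac{x}{1-x}\big)&\text{if }x_2\le x\le\frac13,\\
(1-x)\log2&\text{if }\frac13\le x\le1.
\end{cases}
\]
These functions are continuous and concave. Each has maximum $\log\varphi$, attained only at $\frac1{\sqrt5}$ and at $1-\gamma$, respectively. The following result therefore gives the optimal exponential rate in Theorem \ref{ks}.

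\begin{thm}\label{ldp}
For every interval $J\subseteq[0,1]$ of positive length,
\begin{enumerate}
\item $\displaystyle\lim_{g\to\infty}\frac1g\log\P_g[e(S)/g\in J]=\sup_J s_e-\log\varphi$, and
\item $\displaystyle\lim_{g\to\infty}\frac1g\log\P_g[t(S)/g\in J]=\sup_J s_t-\log\varphi$.
\end{enumerate}
\end{thm}

\subsection{Counting Numerical Semigroups with Given Invariants}

We can also determine the subexponential factors. Given $0<x<1$, let $\bU\subseteq\N_0$ be the random set that contains $0$ and contains each positive integer independently with probability $\frac{2x}{1+x}$. Let $\bD=|\N_0\setminus(\bU+\bU)|$, and for $i\in\Z/2\Z$ put
\[
C_i(x)=\frac{\sqrt{2x/\pi}}{1-x}\;\E\left[\Big(\frac{1+x}{1-x}\Big)^{\bD/2}\,\mathbf 1(\bD+i\text{ is odd})\right].
\]

\begin{thm}\label{maine}
The functions $C_0,C_1$ are finite, positive and continuous. As $g\to\infty$, uniformly for $x=k/g$ in a compact subset of $(0,1)$,
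\[
N_e(g,k)\sim C_{g+k}(x)\,g^{-1/2}\exp(g\,s_e(x)).
\]
\end{thm}

\begin{thm}\label{maint}
There are positive constants $c',c''$ and positive continuous functions $c_\xi(x)$ and $c(x)$ for which the following hold as $g\to\infty$, uniformly for $x=k/g$ in a compact subset of the stated range.
\begin{enumerate}
\item For $0<x<x_1$, we have $N_t(g,k)\sim c_\xi(x)\,g^{-1/2}\exp(g\,s_t(x))$, where $\xi$ is the pair $((g+k)\bmod3,\ k\bmod2)$.
\item For $x_1<x<x_2$, we have $N_t(g,k)\sim c'\exp(g\,s_t(x))$.
\item For $x_2<x<\frac13$, we have $N_t(g,k)\sim c(x)\,g^{-1/2}\exp(g\,s_t(x))$.
\item For $\frac13<x\le1$ with $g-k\to\infty$, we have $N_t(g,k)\sim c''\,2^{g-k}$.
\end{enumerate}
\end{thm}

The formula in (3) comes from semigroups with $F(S)$ close to $2m(S)$. Those in (1) and (2) come from semigroups with much larger $F(S)$, which are exponentially rare in $\Sg$. Singhal \cite{Singhal} proved that $N_t(g,g-\ell)$ is independent of $g$ for $g\ge3\ell-1$. By (4), this constant is asymptotic to $c''2^\ell$. At the remaining limiting values of $k/g$, namely $0$ and $1$ for $N_e$ and $0,x_1,x_2,\frac13$ for $N_t$, we do not give an asymptotic formula.

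Near the typical values we obtain the fluctuations in Theorem \ref{ks}, and we sharpen the $o(g)$ error terms for the means in \cite[Corollary 5]{KS}.

\begin{corollary}\label{clt}
\begin{enumerate}
\item The variables $(e(S)-g/\sqrt5)/\sqrt g$ and $(t(S)-(1-\gamma)g)/\sqrt g$ converge in distribution to centered normal variables with variances $\frac4{5\sqrt5}$ and $\frac1{5\sqrt5}$.
\item There are constants $a_e,a_t$ and $\theta<1$ such that
\[
\E_g[e(S)]=g/\sqrt5+a_e+O(\theta^g),\qquad \E_g[t(S)]=(1-\gamma)g+a_t+O(\theta^g).
\]
\end{enumerate}
\end{corollary}

Sammartano \cite{Sammartano} proved Wilf's conjecture when $e(S)\ge m(S)/2$, and Eliahou \cite{Eliahou} proved it when $e(S)\ge m(S)/3$. Eliahou asked whether almost all $S\in\Sg$ satisfy his condition, and Theorem \ref{ks} was proved in order to show that they do. We count the exceptions up to a constant factor.

\begin{corollary}\label{wilf}
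Fix $0<\kappa<1/\varphi$. The number of $S\in\Sg$ with $e(S)<\kappa m(S)$ has order $g^{-1/2}\exp\big(g\,s_e(\frac{\kappa}{2-\kappa})\big)$. This is $g^{-1/2}(27/4)^{g/5}$ for $\kappa=\frac13$ and $g^{-1/2}4^{g/3}$ for $\kappa=\frac12$.
\end{corollary}

\subsection{Outline of the Paper}

In Section \ref{sec:cells} we divide the semigroups of a given multiplicity into a small number of structured families. In Sections \ref{sec:e} and \ref{sec:t} we use these to find the dominant singularities of the generating functions for $N_e$ and $N_t$. Section \ref{sec:count} proves Theorems \ref{maine} and \ref{maint}, and Section \ref{sec:dist} deduces Theorem \ref{ldp} and the corollaries.

Several ideas come from earlier work. Extracting a pole from a Fibonacci-like recurrence follows Zhao \cite{Zhao}, Bacher \cite{Bacher} and Zhu \cite{Zhu}. Containers, a removal lemma and an auxiliary graph were combined by Balogh, Liu, Sharifzadeh and Treglown \cite{BLST} to count maximal sum-free sets. The induction in Lemma \ref{branch} is modeled on Wood's proof \cite{Wood} of the Moon--Moser bound for maximal independent sets. Semigroups with random generators were studied in \cite{DOW}, and missing sums of random sets in \cite{LMO,GM}. Pairing $y$ with $F(S)-y$ to construct semigroups of small type appears in \cite{Backelin,Singhal}. Our coefficient estimates are elementary cases of the theory in \cite{PW}.

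\section{Dividing numerical semigroups into cells}\label{sec:cells}

From now on $S\ne\N_0$, and we write $m,g,F,e,t$ for the invariants of $S$. In Sections \ref{sec:cells}--\ref{sec:t}, intervals consist of integers. Recall that $e,t\le m$, that $F<2g$, and that every integer larger than $F+m$ lies in $2S^*$.

\begin{lemma}\label{crude}
Let $0<z<1$ and $K\ge1$. There is an integer $Q\ge3$ such that for all $m\ge2$,
\[
\sum_{m(S)=m}z^g\le\Big(\frac z{1-z}\Big)^{m-1}\qquad\text{and}\qquad\sum_{m(S)=m,\ F>Qm}z^gK^m\le2^{-m}.
\]
\end{lemma}

\begin{proof}
The numbers of gaps in the $m-1$ nonzero classes modulo $m$ are positive, have sum $g$, and determine $S$. This gives the first bound. If $F>Qm$, then $z^g\le z^{Qm/4}(\sqrt z)^g$. Apply the first bound to $\sqrt z$ and take $Q$ large.
\end{proof}

For a power series $f$ in two variables and a point with positive coordinates, let $\|f\|$ be the sum of the absolute values of the terms of $f$ at that point. We say that $f$ \emph{converges beyond} the point if $\|f\|$ is finite at some point with both coordinates larger.

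\begin{lemma}\label{holder}
Let $0<z<z'$ and $0<v<v'$. Suppose $\|f_m\|=O(\theta^m)$ at $(z,v)$ for some $\theta<1$, and $\|f_m\|=O(K^m)$ at $(z',v')$ for some $K$. Then $\sum_mf_m$ converges beyond $(z,v)$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|f_m\|=O((\theta^{1-s}K^s)^m)$ at $(z^{1-s}z'^s,v^{1-s}v'^s)$. Take $s>0$ small.
\end{proof}

In our applications the hypothesis at $(z',v')$ holds for every $z'<1$, by Lemma \ref{crude} and $e,t\le m$. We also need Green's removal lemma.

\begin{thm}\cite[Theorem 1.5]{Green}\label{removal}
For every $\delta'>0$ there is $\delta>0$ with the following property. Let $X_1,X_2,X_3$ be subsets of an abelian group of order $n$, and suppose that $y_1+y_2+y_3=0$ has at most $\delta n^2$ solutions with $y_i\in X_i$. Then all solutions can be destroyed by deleting at most $\delta'n$ elements from each $X_i$.
\end{thm}

\begin{lemma}\label{container}
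Let $\epsilon>0$ and let $M$ be large. The triples $(X,Y,Z)$ of subsets of $[1,M]$ with $(X+Y)\cap Z=\emptyset$ can be divided into at most $\exp(\epsilon M)$ parts with the following property. Each part has a set $E$ of size at most $\epsilon M$ such that $y+y'=y''$ has no solution with $y,y',y''\notin E$ in which $y,y',y''$ lie, respectively, in the unions of the sets $X$, $Y$, $Z$ over that part.
\end{lemma}

\begin{proof}
Let $n=2M+1$ and regard $(X_1,X_2,X_3)=(X,Y,-Z)$ as a triple of subsets of $\Z/n\Z$. Then $y_1+y_2+y_3=0$ has no solutions.

Suppose more generally that a triple has at most $\eta n^2$ solutions, with $\eta>0$ fixed. Let $r(y)$ count the representations of $y$ in $X_1+X_2$. Keep each element of $X_1$ and each element of $X_2$ independently with probability $n^{-1/4}$, and let $r_0(y)$ count the representations by kept elements. Then $r_0(y)$ is binomial with parameters $r(y)$ and $n^{-1/2}$. By Chernoff's bound, some outcome keeps $O(n^{3/4})$ elements and satisfies $|\sqrt n\,r_0(y)-r(y)|\le n^{4/5}$ for all $y$. Put
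\[
X_3'=\{y:\sqrt n\,r_0(-y)\le2\sqrt\eta\,n\}.
\]
There are $\exp(o(n))$ possibilities for $X_3'$. Every $y\in X_3\setminus X_3'$ has $r(-y)>\sqrt\eta\,n$, so $|X_3\setminus X_3'|\le\sqrt\eta\,n$. The triple $(X_1,X_2,X_3')$ has at most $3\sqrt\eta\,n^2$ solutions.

Apply this step to each coordinate in turn, starting with a small $\eta$. For any fixed $\delta>0$, we obtain a triple $(X_1',X_2',X_3')$ from a list of size $\exp(o(n))$, with at most $\delta n^2$ solutions and with $|X_i\setminus X_i'|\le\delta n$. For each triple in the list, fix subsets $X_i''\subseteq X_i'$ as in Theorem \ref{removal}. Let $E$ consist of the elements of $X,Y,Z$ whose images lie outside the corresponding $X_i''$, so $|E|\le3(\delta+\delta')n$. Divide the triples according to $(X_1',X_2',X_3',E)$, and take $\delta',\delta$ small.
\end{proof}

Fix $Q\ge3$ and $\epsilon>0$, let $m$ be large in terms of them, and let $2m\le M\le(Q+2)m$. Constants in $O(\epsilon m)$ will not depend on $\epsilon$. To each $S$ with multiplicity $m$ and $F<M$ we attach two sets, in one of two ways:
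\begin{itemize}
\item[(e)] $X(S)=S^*$ and $Z(S)=[1,M)\setminus2S^*$;
\item[(t)] $X(S)=S^*\cup PF(S)$ and $Z(S)=\Hs(S)$.
\end{itemize}
In both cases $\Hs(S)\subseteq Z(S)$ and $(X(S)+S^*)\cap Z(S)=\emptyset$. Also, if $y\in Z(S)$ and $y>m$, then $y-m\in Z(S)$.

Apply Lemma \ref{container} to the triples $(X(S),S^*,Z(S))$, intersected with $[1,M)$. Within a part, call a residue class modulo $m$, and each integer in it, \emph{exceptional} if the class is zero or meets $E$. There are $O(\epsilon m)$ exceptional integers in $[1,M)$. Subdivide each part according to $F(S)$ and the exceptional elements of $S$. This gives $\exp(O(\epsilon m))$ families. A \emph{cell} is a nonempty subset of one of these families.

Given a cell $\cC$, we split the nonexceptional positive integers into three sets. The set $H$ consists of those in no member of $\cC$, the set $I$ consists of those in no $Z(S)$ with $S\in\cC$, and $R$ consists of the rest. Every member contains $I$. Let $H_0$ be the set of elements of $H$ that lie in no $X(S)$, and let $H_1=H\setminus H_0$. Finally, put
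\[
\alpha=|H\cap(m,\infty)|,\qquad\rho=\#\{y\in R:y+m\in R\},
\]
and let $\beta$ be the number of nonexceptional classes that miss $R$.

\begin{lemma}\label{cell}
Every cell has the following properties.
\begin{enumerate}
\item The set $R$ is sum-free, and $|H_0|\ge|R|-O(\epsilon m)$.
\item $|H|-|R|=\alpha+\beta-\rho$.
\item All but $\alpha+\beta+O(\epsilon m)$ elements of $[m,2m)$ lie in $R$.
\item All but $\alpha+O(\epsilon m)$ of the integers $y\ge m$ that are gaps of some member lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $R$ lies in some $S^*\subseteq X(S)$ and in some $Z(S')$. Lemma \ref{container} then shows that $R$ is sum-free. It also shows that if $y\in R$ and $y<\max R$, then $\max R-y$ is exceptional or lies in $H_0$. This proves (1).

Read in increasing order, a nonexceptional class consists of a nonempty run in $H$, a possibly empty run in $R$, and then elements of $I$. If there are $m'$ such classes, then $|H|=m'+\alpha$ and $|R|=m'-\beta+\rho$, giving (2). If $y\in I\cap[m,2m)$, then the class of $y$ misses $R$, giving (3). For (4), note that no gap lies in $I$.
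\end{proof}

\section{The generating function for the embedding dimension}\label{sec:e}

The positive integers outside $2S^*$ are the gaps and the minimal generators. Hence
\[
D(S):=g+e-2m+1
\]
is the number of integers that are at least $2m$ and lie outside $2S^*$. In this section we work at a point $(z,u)$ with $0<z<1$ and $uz+z^2=1$. We put $p=uz$, and take the random set $\bU$ to have density $p$.

\begin{proposition}\label{gfe}
For each $\cI\subseteq\N_0$ there is a power series $A^{\cI}$ such that
\[
\sum_{D(S)\in\cI}z^gu^e=\frac{A^{\cI}(z,u)}{1-uz-z^2}.
\]
It converges beyond every point as above, and its value there is $u\,\E[z^{-\bD}\mathbf1(\bD\in\cI)]$.
\end{proposition}

Call $S$ \emph{$e$-irregular} if some integer $n\ge2.01m$ lies outside $2S^*$. Let $e_M(S)=|\A(S)\cap[1,M)|$. The main step is the following estimate.

\begin{proposition}\label{irre}
There is $\theta<1$ such that the sum of $z^gu^e$ over $e$-irregular semigroups of multiplicity $m$ is $O(\theta^m)$. The same bound holds for the sum of $z^gu^{e_M}$ over those with $F<M$, uniformly for $2m\le M\le3m$.
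\end{proposition}

\begin{proof}[Proof that Proposition \ref{irre} implies Proposition \ref{gfe}]
Let $W_m$ be the part of the series with multiplicity $m$, so that $W_1=0$ and $A^{\cI}=\sum_m(W_m-(uz+z^2)W_{m-1})$. For $m/100\le L\le m$, let $W_{m,L}$ be the sum of $z^gu^{e_{2m+L}}$ over the $S$ of multiplicity $m$ with $F<2m+L$ and $|[2m,2m+L)\setminus2S^*|\in\cI$. A semigroup that is not $e$-irregular contributes equally to $W_m$ and $W_{m,L}$. Therefore $\|W_m-W_{m,L}\|=O(\theta^m)$.

To construct a semigroup counted by $W_{m,L}$, choose $V=(S-m)\cap[0,L)$, which is any set containing $0$ for which $d(V)=|[0,L)\setminus(V+V)|$ lies in $\cI$. Then choose $S\cap[m+L,2m)$ freely. Finally, make each of the $d(V)$ elements of $[2m,2m+L)\setminus(2m+V+V)$ either a gap or a minimal generator. This gives the polynomial identity
\[
W_{m,L}=u\,(uz+z^2)^{m-L}\sum_V(uz)^{|V|-1}z^{2(L-|V|)}(u+z)^{d(V)}.
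\]
Taking $L=\lfloor m/2\rfloor$, we get $\|W_m-(uz+z^2)W_{m-1}\|=O(\theta^m)$. By Lemma \ref{holder}, $A^{\cI}$ converges beyond $(z,u)$.

At our point $u+z=1/z$, so $W_{m,L}=u\,\E[z^{-\bD_L}\mathbf1(\bD_L\in\cI)]$, where $\bD_L=|[0,L)\setminus(\bU+\bU)|$. The series for $A^{\cI}(z,u)$ telescopes to $\lim_mW_m$. Taking $\cI=\N_0$ gives $\E[z^{-\bD}]<\infty$ by monotone convergence. The formula for general $\cI$ follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irre}]
By Lemma \ref{crude} we may assume $F\le Qm$. Then $e=e_M$ for $M=(Q+2)m$, so it suffices to bound the second sum for $2m\le M\le(Q+2)m$. Use cells of kind (e). Subdividing into $O(m)$ further pieces, we may assume that one integer $n\ge2.01m$ lies outside $2S^*$ for all members of the cell $\cC$. Let $\nu$ count the two-element subsets of $R$ with sum $n$, and put $\sigma=|H|-|R|$.

\smallskip\noindent\textbf{Claim}:
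\[
\sum_{S\in\cC}z^gu^{e_M}\le\exp(O(\epsilon m))\,z^\sigma\min\{(1-p+pz)^\rho,\ (1-p^2)^\nu\}.
\]

We first show that the claim is enough. If $y\in R\cap[m,1.01m]$, then $n-y\ge m$ is a gap of every member containing $y$. Parts (2)--(4) of Lemma \ref{cell} give
\[
2\nu\ge m/100-2(\alpha+\beta)-O(\epsilon m)=m/100-2(\sigma+\rho)-O(\epsilon m).
\]
So one of $\sigma,\rho,\nu$ is at least $m/600-O(\epsilon m)$, while $\sigma\ge-O(\epsilon m)$ by part (1). Each cell thus contributes at most $\exp(O(\epsilon m))\theta_0^m$, where $\theta_0<1$ is independent of $\epsilon$. Summing over cells and taking $\epsilon$ small proves the proposition.

To prove the claim, let $\Xi$ contain each element of $R$ independently with probability $p$. For $S\in\cC$, let $\mathcal E_S$ be the event $\A(S)\cap R\subseteq\Xi\subseteq S$. On this event $S$ is generated by $\Xi$ and the integers common to all members of $\cC$. Hence the events $\mathcal E_S$ are disjoint. Suppose $R$ contains $a$ minimal generators of $S$, $b$ gaps, and $c$ elements of $2S^*$. Then $\P[\mathcal E_S]=p^az^{2b}$. Since $I$ contains no minimal generator smaller than $M$,
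\[
z^gu^{e_M}\le\exp(O(\epsilon m))\,z^{|H|+b}u^a=\exp(O(\epsilon m))\,z^\sigma\,\P[\mathcal E_S]\,z^c.
\]
On $\mathcal E_S$ we have $c\ge\#\{y\in\Xi:y+m\in R\}$, so $\sum_S\P[\mathcal E_S]z^c\le(1-p+pz)^\rho$. On $\mathcal E_S$ the set $\Xi$ also contains no pair with sum $n$, so $\sum_S\P[\mathcal E_S]\le(1-p^2)^\nu$.
\end{proof}

\section{The generating function for the type}\label{sec:t}

Let $G(z,v)=\sum_Sz^gv^t$, and write
\[
\tau=vz^2,\qquad\lambda_1=zv,\qquad\lambda_2=z+\tau,\qquad\lambda_3=2z^3+\tau^2.
\]
Let $\Omega$ be the set of points with $z,v>0$ and $\lambda_1,\lambda_2,\lambda_3\le1$. This section proves the following result.

\begin{proposition}\label{gft}
The series $A=(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)G$ converges beyond every point of $\Omega$.
\end{proposition}

Call $S$ \emph{$t$-irregular} if $F\ge2m-1$ and $S$ has either two gaps that are at least $2.01m$ or a pseudo-Frobenius number smaller than $0.99m$. Let $t'=|PF(S)\cap(m,\infty)|$.

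\begin{proposition}\label{irrt}
For each $(z,v)\in\Omega$ there is $\theta<1$ such that the sum of $z^g\max\{v^t,v^{t'}\}$ over $t$-irregular semigroups of multiplicity $m$ is $O(\theta^m)$.
\end{proposition}

We first deduce Proposition \ref{gft} from this estimate.

\subsection{Three recurrences}\label{sec:rec}

Encode $S$ by $m$ and the set $U=S^*-m$, and let $\Ub=\N_0\setminus U$. A cofinite set $U\subseteq\N_0$ containing $0$ arises from a semigroup of multiplicity $m$ exactly when
\begin{equation}\label{closure}
(U+U)\cap(\Ub-m)=\emptyset.
\end{equation}
We have $g=m-1+|\Ub|$, and the gaps outside $PF(S)$ are the positive elements of $\Ub-U$.

For $j\ge-1$, let $P_{m,j}$ be the sum of $z^gv^t$ over semigroups with multiplicity $m$ and $F=2m+j$. If $F<2m$, then \eqref{closure} is automatic, and increasing $m$ by one with $U$ fixed increases both $g$ and $t$ by one. Treating $U=\N_0$ separately, we obtain
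\begin{equation}\label{decomp}
G=\frac{\lambda_1+\sum_mP_{m,-1}}{1-\lambda_1}+\sum_m\sum_{j\ge0}P_{m,j}.
\end{equation}

Let $t_L=|PF(S)\cap[m-L,\infty)|$. Let $P^L_{m,j}$ be the sum of $z^gv^{t_L}$ over semigroups with multiplicity $m$ and $F=2m+j$ whose other gaps are all smaller than $2m+L$.

\begin{lemma}\label{insert}
Let $m$ be large and $1\le L\le m/50$.
\begin{enumerate}
\item If $-1\le j\le0.6m$, then $P^L_{m+1,j}=\lambda_2P^L_{m,j}$.
\item If $j\ge0.4m$, then $P^L_{m+2,j+2}=\lambda_3P^L_{m,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semigroups counted by $P^L_{m,j}$ have $\max\Ub=m+j$ and $\Ub\subseteq[1,m+L)\cup\{m+j\}$. Consider the three \emph{windows}
\[
U\cap[0,2L),\qquad(U-m)\cap[-L,L),\qquad(U-j)\cap[-L,L].
\]
Condition \eqref{closure} consists of $j\notin U+U$ and a condition on the first two windows. For $y\ge-L$, the integer $m+y$ is a gap outside $PF(S)$ exactly when $j-y\in U$ or $y=y'-i$ for some $y'\in(\Ub-m)\cap[-L,L)$ and $i\in U$. In the latter case $y<L$ and $i<2L$. It follows that
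\[
t_L=L+|\Ub|-|U\cap[0,j+L]|-w,
\]
where $w$ depends only on the windows. We now view $U$ as a binary sequence.

For (1), insert a new term at position $\lfloor0.8m\rfloor$ and replace $m$ by $m+1$. This preserves the windows and $U\cap[0,j+L]$. Each semigroup counted by $P^L_{m+1,j}$ arises exactly once. The pair $(g,t_L)$ increases by $(1,0)$ if the new position is in $U$, and by $(2,1)$ otherwise.

For (2), both sides vanish if $j\ge m+L$, because $F-m$ is a gap. Otherwise put $a=\lfloor m/10\rfloor$. Add $m+j$ to $U$, insert two terms so that they occupy positions $a$ and $j+2-a$, and then remove $m+j+4$. Replace $(m,j)$ by $(m+2,j+2)$. The new terms lie above the first window and below the other two, so the windows are preserved. Old positions with sum $j$ become positions with sum $j+2$. Thus \eqref{closure} is preserved exactly when the new positions are not both in $U$, and each semigroup counted by $P^L_{m+2,j+2}$ arises exactly once. The pair $(g,t_L)$ increases by $(3,0)$ if one new position is in $U$, and by $(4,2)$ if neither is.
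\end{proof}

\begin{proof}[Proof that Proposition \ref{irrt} implies Proposition \ref{gft}]
Fix a point of $\Omega$ and let $m/100\le L\le m/50$. A semigroup that is not $t$-irregular contributes equally to $P_{m,j}$ and $P^L_{m,j}$. Since $t'\le t_L\le t$, we get
\begin{equation}\label{approx}
\sum_{j\ge-1}\|P_{m,j}-P^L_{m,j}\|=O(\theta^m).
\end{equation}
Lemma \ref{insert}(1) now gives $\|P_{m,-1}-\lambda_2P_{m-1,-1}\|=O(\theta^m)$. By Lemma \ref{holder}, $(1-\lambda_2)\sum_mP_{m,-1}$ converges beyond our point.

The product of $(1-\lambda_2)(1-\lambda_3)$ with the double sum in \eqref{decomp} is
\[
\sum_m\sum_{j\ge0}\big(P_{m,j}-\lambda_2P_{m-1,j}-\lambda_3P_{m-2,j-2}+\lambda_2\lambda_3P_{m-3,j-2}\big),
\]
where terms with $j-2<0$ are omitted. For large $m$, replace every $P$ in the inner sum by $P^L$ with $L=\lceil m/100\rceil$. Each bracket then vanishes, by Lemma \ref{insert}(1) if $j\le m/2$ and by Lemma \ref{insert}(2) if $j>m/2$. So the inner sum has norm $O(\theta^m)$ by \eqref{approx}, and Lemma \ref{holder} applies again.
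\end{proof}

\subsection{The proof of Proposition \ref{irrt}}

For $v<1$ we need to show that pseudo-Frobenius numbers are hard to avoid. Let $\cC$ be any finite nonempty set of numerical semigroups, and let $R$ be the set of integers that lie in some but not all members. This agrees with our earlier notation for cells of kind (t).

Define a graph on $R$ by putting $a\sim b$ if no member contains both $a$ and $b$. Write $a\to b$, and call $\{a,b\}$ an \emph{arc}, if $a,b\in R$, $a<b$, and every member containing $a$ contains $b$. In that case every neighbor of $b$ is a neighbor of $a$. A \emph{defect} is an arc or a set of three distinct vertices $b,a,b'$ with $b\sim a\sim b'$. For $S\in\cC$ and $a\in R$, put
\[
\mu_S(a)=\begin{cases}z&\text{if }a\in S,\\ \tau&\text{if }a\in PF(S),\\ z^2&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{branch}
Let $(z,v)\in\Omega$ with $v\le1$. There is $\kappa>1$, depending only on $z$ and $v$, such that if $R$ is sum-free and contains $\nu$ disjoint defects, then
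\[
\sum_{S\in\cC}\prod_{a\in R}\mu_S(a)\le\kappa^{-\nu}.
\]
\end{lemma}

\begin{proof}
Since $2z^3+\tau^2\le1$, we have $z^2<0.63$. We take $\kappa$ close enough to $1$ that $\kappa z\le1$ and that the strict inequalities below survive. We use induction on $|R|$. If $R=\emptyset$, both sides equal $1$.

We first observe that if $a\in R$ is a gap of $S\in\cC$, no arc leaves $a$, and $S$ contains no neighbor of $a$, then $a\in PF(S)$. Indeed, suppose that $a+s$ is a gap for some $s\in S^*$. If $a+s\in R$, then $s\notin R$, so $s$ lies in every member and $a\to a+s$. If $a+s\notin R$, then $a+s$ is a gap of every member, so $s\in R$ and $s\sim a$. Both are excluded.

Let $d$ be the minimum degree of the graph, and let $y$ be the largest vertex of degree $d$. No arc leaves $y$. Cover $\cC$ by the following $d+2$ subfamilies. For each $a$ equal or adjacent to $y$, let $\cC_a$ consist of the members containing $a$. Let $\cC_0$ consist of the remaining members. By the observation, $y\in PF(S)$ for all $S\in\cC_0$.

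Let $\cC'$ be a nonempty one of these subfamilies, with corresponding set $R'\subsetneq R$. Defects contained in $R'$ remain defects. By induction,
\[
\kappa^\nu\sum_{S\in\cC'}\prod_{a\in R}\mu_S(a)\le\prod_{a\in R\setminus R'}\Big(\kappa_a\max_{S\in\cC'}\mu_S(a)\Big),
\]
where $\kappa_a=\kappa$ if $a$ lies in one of the $\nu$ defects and $\kappa_a=1$ otherwise. Every factor on the right is at most $1$, so we may discard any of them. A vertex that is a gap throughout $\cC'$ has $\mu_S\le z^2$. It remains to check that the resulting bounds sum to at most $1$.
\begin{itemize}
\item Case 1: $d=0$. If $y$ lies in no defect, the sum is at most $z+\tau\le1$. Otherwise there is an arc $a\to y$, and $a$ is a gap throughout $\cC_0$. The sum is then at most $\kappa^2(z+\tau z^2)$, and $z+\tau z^2<1$.

\item Case 2: $d=1$ and the neighbor $a$ of $y$ has degree $1$. Since $d\ge1$, the two ends of any arc have a common neighbor. So neither $a$ nor $y$ lies in an arc, or in any defect. By the observation, both lie in $PF(S)$ for $S\in\cC_0$. The sum is at most $2z^3+\tau^2\le1$.

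\item Case 3: $d=1$ and the neighbor of $y$ has degree at least $2$. The sum is at most $\kappa^3(z^3+z^5+\tau z^2)$. Since $\tau\le1-z$, we have $z^3+z^5+\tau z^2\le z^2(1+z^3)<0.95$.

\item Case 4: $d\ge2$. The sum is at most $\kappa^{d+1}((d+1)z^{2d+1}+\tau z^{2d})$. This decreases with $d$, because $\frac43\kappa z^2<1$. For $d=2$ we have
\[
3z^5+\tau z^4\le z^2\Big(\frac32(1-\tau^2)+\tau z^2\Big)\le z^2\Big(\frac32+\frac{z^4}6\Big)<0.99.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{irrt}]
By Lemma \ref{crude} we may assume $F\le Qm$. Use cells of kind (t) with $M=(Q+1)m$. After subdividing into $O(m)$ further pieces, all members of the cell $\cC$ share either a gap $F'$ with $2.01m\le F'<F$ or a pseudo-Frobenius number $k<0.99m$. As in Section \ref{sec:e}, it suffices to bound the contribution of $\cC$ by $\exp(O(\epsilon m))\theta_0^m$ with $\theta_0<1$ independent of $\epsilon$.

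Let $\nu$ be the largest number of disjoint defects. We have
\begin{equation}\label{defects}
2\nu\ge\rho,\qquad7\nu\ge m/100-3(\alpha+\beta)-O(\epsilon m).
\end{equation}
The first inequality comes from the arcs $y\to y+m$. For the second, consider $y\in R\cap[m,1.01m]$. In the first alternative, $F'-y$ and $F-y$ are at least $m$ and are gaps of every member containing $y$. When both lie in $R$, they form a defect with $y$. In the second alternative $y+k\in[m,2m)$, and $y\to y+k$ when $y+k\in R$. By Lemma \ref{cell}(3) and (4), we obtain at least $m/100-3(\alpha+\beta)-O(\epsilon m)$ defects. Each meets at most six others, which proves \eqref{defects}.

\smallskip\noindent\emph{Suppose $v\le1$.} Put $\sigma=|H|-|R|$. Since $R\subseteq(m,\infty)$, we have $z^gv^{t'}\le z^\sigma\prod_{a\in R}\mu_S(a)$. By Lemma \ref{branch}, the cell contributes at most $z^\sigma\kappa^{-\nu}$. By \eqref{defects} and Lemma \ref{cell}(2),
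\[
3\sigma+13\nu\ge m/100-O(\epsilon m).
\]
Since $\sigma\ge-O(\epsilon m)$, the required bound follows.

\smallskip\noindent\emph{Suppose $v>1$.} Now put $\sigma=|H_0|-|R|\ge-O(\epsilon m)$ and
\[
\rho_1=\#\{y\in H_1:y+m\in R\},\qquad\rho_2=\#\{y\in H_1:F-y\in R\}.
\]
Since $zv\le1$, every $S\in\cC$ satisfies
\[
z^gv^t\le z^{|H_0|}(zv)^{|R\setminus S|}z^{|H_1\setminus PF(S)|}.
\]
A member is determined by $R\setminus S$. Compare this set with a random subset of $R$ that contains each element independently with probability $zv/(1+zv)$. Each of the $\nu$ disjoint defects forbids one pattern on a pair of elements. An element $y\in H_1$ lies outside $PF(S)$ if $y+m\in R\setminus S$, and also if $F-y\in R\cap S$. Using these three facts separately, we find $\theta_1<1$, depending only on $z$ and $v$, such that
\[
\sum_{S\in\cC}z^gv^t\le z^{|H_0|}(1+zv)^{|R|}\theta_1^{\max\{\nu,\rho_1,\rho_2\}}\le z^\sigma\theta_1^{\max\{\nu,\rho_1,\rho_2\}}.
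\]
The last step uses $z(1+zv)=\lambda_2\le1$.

It remains to show that one of $\sigma,\nu,\rho_1,\rho_2$ is large. By Lemma \ref{cell}(2),
\[
\alpha+\beta=\sigma+\rho+|H_1|.
\]
An element $y\in H_1$ is pseudo-Frobenius for some member, so it is the last element of $H$ in its class. Either $y+m\in R$ or this class misses $R$. Hence $|H_1|\le\beta+\rho_1$, and so $\alpha\le\sigma+\rho+\rho_1$. If $y\in H_1$ and $y<m$, then $F-y\ge m$ is a gap of some member. Lemma \ref{cell}(4) therefore gives $|H_1|\le2\alpha+\rho_2+O(\epsilon m)$. Combining these estimates,
\[
\alpha+\beta\le3(\sigma+\rho)+2\rho_1+\rho_2+O(\epsilon m).
\]
By \eqref{defects}, we conclude that $9\sigma+25\nu+6\rho_1+3\rho_2\ge m/100-O(\epsilon m)$, as needed.
\end{proof}

\section{Counting numerical semigroups with given embedding dimension or type}\label{sec:count}

We now extract coefficients. The \emph{weighted coefficient} of $z^gv^k$ at a given point is the coefficient multiplied by the value of $z^gv^k$ there.

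\begin{lemma}\label{coef}
Let $\lambda$ be one of $vz+z^2$, $\lambda_2$, $\lambda_3$, and let $\Lambda$ be the lattice generated by the exponent vectors $\mathbf a,\mathbf b$ of its two terms. Let $(z,v)$ vary in a compact arc of $\{z,v>0,\ \lambda=1\}$, and let $p,1-p$ be the values of the two terms. Suppose that $B$ converges beyond every point of the arc, and that $(g,k)=n(p\mathbf a+(1-p)\mathbf b)$ with $n$ real. Then, uniformly as $g\to\infty$, the weighted coefficient of $z^gv^k$ in $B/(1-\lambda)$ is
\[
\frac{B_{g,k}(z,v)+o(1)}{\sqrt{2\pi np(1-p)}},
\]
where $B_{g,k}$ consists of the terms of $B$ with exponents in $(g,k)+\Lambda$.
\end{lemma}

\begin{proof}
The weighted coefficient of $1/(1-\lambda)$ at $i\mathbf a+j\mathbf b$, for $i,j\in\N_0$, is $\binom{i+j}ip^i(1-p)^j\le1$, and all other coefficients vanish. By Stirling's formula, this is $(1+o(1))(2\pi np(1-p))^{-1/2}$ at every point of $\Lambda$ within distance $O(\log^2g)$ of $(g,k)$. By compactness, the terms of $B$ of degree greater than $\log^2g$ have total norm $O(1/g)$.
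\end{proof}

\begin{proof}[Proof of Theorem \ref{maine}]
Take
\begin{equation}\label{epoint}
z=\sqrt{\frac{1-x}{1+x}},\qquad u=\frac{2x}{\sqrt{1-x^2}}.
\end{equation}
Then $p=uz=\frac{2x}{1+x}=1-z^2$ and $s_e(x)=-\log z-x\log u$. Lemma \ref{coef} applies with $n=(g+k)/2$. The semigroups counted by $N_e(g,k)$ have $D(S)+g+k$ odd. For any set $\cI$ of integers of this parity, every exponent of $A^{\cI}$ lies in $(g,k)+\Lambda$. Proposition \ref{gfe} gives
\begin{multline}\label{refined}
\#\{S\in\Sg:e(S)=k,\ D(S)\in\cI\}\\
=\frac{\sqrt{2x/\pi}}{1-x}\Big(\E[z^{-\bD}\mathbf1(\bD\in\cI)]+o(1)\Big)g^{-1/2}\exp(g\,s_e(x)).
\end{multline}
The expectation is finite and continuous in $x$, because $A^{\cI}$ converges beyond the curve.

For positivity, condition on $\bU\cap[1,r]$ being $[1,r]$, or being $[2,r]$. Each $i>2r$ then lies outside $\bU+\bU$ with probability at most $(1-p^2)^{i/2-2}$. For large $r$ these probabilities sum to less than $1$. Thus $\P[\bD=0]$ and $\P[\bD=1]$ are both positive.
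\end{proof}

For the type, we attach a point $(z,v)$ to each $x\in(0,1]$ as follows:
\begin{equation}\label{tpoint}
\begin{cases}
\lambda_3=1\text{ and }\tau^2=\frac{3x}{2-x}&\text{if }0<x\le x_1,\\
(z,v)=(z_0,v_0)&\text{if }x_1\le x\le x_2,\\
\lambda_2=1\text{ and }\tau=\frac x{1-x}&\text{if }x_2\le x\le\frac13,\\
(z,v)=(\frac12,2)&\text{if }\frac13\le x\le1.
\end{cases}
\end{equation}
In every case $s_t(x)=-\log z-x\log v$. We have the identity
\begin{equation}\label{identity}
(1-\lambda_3)-(1-\lambda_2)(1-z+\tau)=z(2-z-2z^2),
\end{equation}
and $z_0$ is the positive root of $2-z-2z^2$. It follows that all these points lie in $\Omega$. In the four ranges of Theorem \ref{maint}, the $\lambda_i$ that equal $1$ are, respectively, $\lambda_3$; $\lambda_2$ and $\lambda_3$; $\lambda_2$; and $\lambda_1$ and $\lambda_2$. We need to know that the corresponding poles do not cancel.

\begin{lemma}\label{positive}
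\begin{enumerate}
\item We have $A(z,v)>0$ whenever $\lambda_2=1$ and $\frac12\le z\le z_0$.
\item Every coset of the lattice generated by $(3,0)$ and $(4,2)$ contains a pair $(g_0,k_0)\in\N_0^2$ such that $G\ge z^{g_0}v^{k_0}/(1-\lambda_3)$ coefficientwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:rec}. For (1), it suffices to prove that $G(rz,v)\gg(1-r)^{-d}$ as $r\to1^-$, where $d$ is the number of $\lambda_i$ equal to $1$.

The semigroups with $F=2m-1$ have $\sum z^gv^{t'}=\tau\lambda_2^{m-2}=\tau$. Under this weighting, each integer in $[1,m-2]$ lies in $U$ independently with probability $z$. If $m-\ell\in PF(S)$, then there is no $i\in[1,\ell-2]$ with $i\in U$ and $i+m-\ell\notin U$. At least half of the pairs $\{i,i+m-\ell\}$ can be chosen to be disjoint, so this has probability at most $(1-z\tau)^{(\ell-2)/2}$. Hence $t-t'$ has bounded mean. Jensen's inequality gives $P_{m,-1}(z,v)\gg1$. Since $g\le2m$ here, \eqref{decomp} gives $G(rz,v)\gg(1-r)^{-1}(1-rzv)^{-1}$. This proves (1) for $z<z_0$.

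Next let $j<m$ be odd and positive, and consider the semigroups with $F=2m+j$ and no other gap above $2m$. The only restriction on $U\cap[1,m)$ is $j\notin U+U$. A gap $m+i<2m$ is pseudo-Frobenius exactly when $j-i\notin U$. No integer $y\le j$ is pseudo-Frobenius, because $F-y\in S$. For this family,
\begin{equation}\label{family}
\sum z^gv^{t'}=z^3v\,\lambda_3^{(j-1)/2}\lambda_2^{m-1-j}.
\end{equation}
At $(z_0,v_0)$, this weighting makes the pairs $\{i,j-i\}$ and the positions in $(j,m)$ independent. Each $i\in[1,j/2)$ lies in $U$ with probability $z^3$, and each position in $(j,m)$ lies outside $U$ with probability $\tau$. So $m-\ell>j$ is pseudo-Frobenius with probability at most $(1-z^3\tau)^{\min\{\ell,j/2\}-1}$. For $m/3\le j\le m/2$, the mean of $t-t'$ is again bounded, and $P_{m,j}(z_0,v_0)\gg1$. Summing over $j$ and $m$ gives $G(rz_0,v_0)\gg(1-r)^{-2}$. This completes (1).

For (2), use the same family with $m=j+a+b+1$, where $a\in\{2,3\}$ and $b\in\{0,1,2\}$ are fixed. Require that $U\cap(j,m)$ consist of the last $b$ positions. Since $b\le a$, these $b$ integers are exactly the pseudo-Frobenius numbers below $m$. Summing over odd $j$ as in \eqref{family} gives the series $z^{3+2a+b}v^{1+a+b}/(1-\lambda_3)$. The coset of $(g,k)$ is determined by $(g+k)\bmod3$ and $k\bmod2$, and the six choices of $(a,b)$ give all six cosets.
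\end{proof}

\begin{proof}[Proof of Theorem \ref{maint}]
Work at the point \eqref{tpoint}. In each range, let $B$ be $A$ divided by those factors $1-\lambda_i$ that do not vanish there. By Proposition \ref{gft}, $B$ converges beyond the point.

Parts (1) and (3) follow from Lemma \ref{coef} with $\lambda=\lambda_3$ and $\lambda=\lambda_2$. The lattice has index $6$ in the first case and index $1$ in the second. The constants are positive by Lemma \ref{positive}(2) and (1), respectively.

For (4), the weighted coefficient of $z^gv^k$ in $1/((1-\lambda_1)(1-\lambda_2))$ is
\[
2^{k-g}\sum_{i=0}^k\binom{g-k}i
\]
if $0\le k\le g$, and is zero otherwise. It is at most $1$, and it tends to $1$ in the stated range, also after any fixed shift of $(g,k)$. By dominated convergence, $2^{k-g}N_t(g,k)\to B(\frac12,2)$. This is positive by Lemma \ref{positive}(1).

For (2), the same argument applies once we show that the weighted coefficients of $z/((1-\lambda_2)(1-\lambda_3))$ are bounded and tend to a positive constant in the stated range. By \eqref{identity}, this series equals
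\[
\frac1{2-z-2z^2}\left(\frac1{1-\lambda_2}-\frac{1-z+\tau}{1-\lambda_3}\right).
\]
The weighted coefficients of the first factor tend to $1/(\sqrt{17}z_0)$, since the other root of $2-z-2z^2$ has larger modulus. The coefficients of $v^k$ in the two fractions in parentheses are
\[
\frac{z^{2k}}{(1-z)^{k+1}}\qquad\text{and}\qquad\frac{z^{2k}(1-z)^\iota}{(1-2z^3)^{\lfloor k/2\rfloor+1}},
\]
where $\iota=1$ for even $k$ and $\iota=0$ for odd $k$. After weighting, the first is $(1-z_0)^{-1}$ times a shifted negative binomial distribution with mean $k/x_2+O(1)$ and variance $O(k)$. The second is a linear combination, with bounded coefficients, of at most two probability distributions with mean $k/x_1+O(1)$ and variance $O(k)$. This proves boundedness. In the stated range, $g-k/x_2$ and $k/x_1-g$ are positive and of order $g$. By Chebyshev's inequality, the weighted coefficient tends to $1/(\sqrt{17}z_0(1-z_0))$.
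\end{proof}

\section{The distribution of invariants in $\Sg$}\label{sec:dist}

\begin{proof}[Proof of Theorem \ref{ldp}]
The lower bounds follow from Theorems \ref{zhai}, \ref{maine} and \ref{maint} and the continuity of $s_e$ and $s_t$.

For the upper bound in (2), fix $x\in[0,1]$ and $\epsilon>0$. Choose a point in \eqref{tpoint} with $-\log z-x\log v<s_t(x)+\epsilon$. For $x=0$, use the point attached to a small positive number. By Proposition \ref{gft}, $G(rz,v)$ is finite for every $r<1$. Hence $N_t(g,k)=O((rz)^{-g}v^{-k})$. Taking $r$ close to $1$, we get $N_t(g,k)\le\exp(g(s_t(x)+2\epsilon))$ for large $g$ and all $k/g$ in a neighborhood of $x$. Now cover the closure of $J$ by finitely many such neighborhoods and use Theorem \ref{zhai}. The proof of (1) is the same, using Proposition \ref{gfe} and the points \eqref{epoint}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clt}]
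Differentiation gives $s_e''(1/\sqrt5)=-5\sqrt5/4$ and $s_t''(1-\gamma)=-5\sqrt5$. Within distance $g^{0.6}$ of the typical values, Theorems \ref{maine} and \ref{maint}(3) and Taylor's theorem show that the counts are asymptotically proportional to the stated Gaussian densities. For $e$ this holds on each parity class, which is enough. The remaining values have total probability $o(1)$, by the same theorems, concavity, and Theorem \ref{ldp}. This proves (1).

For (2), apply Propositions \ref{gfe} and \ref{gft} at $(1/\varphi,1)$, where $\lambda_1,\lambda_3<1$. Both generating functions, and their derivatives in the second variable at $1$, are meromorphic in a disc of radius greater than $1/\varphi$. The only pole is at $1/\varphi$. It is simple for the functions and at most double for the derivatives. So each mean has the form $bg+a+O(\theta^g)$, and Theorem \ref{ks} identifies $b$.
\end{proof}

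\begin{proof}[Proof of Corollary \ref{wilf}]
Put $x=\kappa/(2-\kappa)$, so that $x<1/\sqrt5$ and $s_e'(x)>0$. Since $2m=g+e+1-D(S)$, the inequality $e<\kappa m$ is equivalent to
\[
e<x(g+1-D(S)).
\]
For the upper bound, sum $N_e(g,k)$ over $k<x(g+1)$. By Theorem \ref{maine} and concavity, the terms with $k\ge xg/2$ are bounded by a geometric series with sum $O(g^{-1/2}\exp(g\,s_e(x)))$. The other terms are exponentially smaller by Theorem \ref{ldp}. For the lower bound, apply \eqref{refined} with $k=\lceil xg\rceil-1$ and with $\cI=\{0\}$ or $\cI=\{1\}$, according to the parity of $g+k$.
\end{proof}

\end{document}
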